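# Identifying the Drivers of Break Points in Dense, Partially Observed Effective Connectivity Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dynamics of a brain network change, one wants to know which connections changed. Existing tests for vector autoregressive (VAR) models require that all relevant nodes be recorded. They also require sparsity of the networks or of a difference of precision matrices. We remove both requirements. Consider a stable Gaussian VAR with spectrum bounded above and below, dense transition matrices and any number of hidden nodes. Suppose a break leaves the noise covariance unchanged and alters only connections leaving $s$ of the $p$ recorded nodes, whose identity is unknown. The connections themselves are then not identifiable. We prove that every lag-one change between recorded nodes is identifiable. It can be estimated in polynomial time, from $n$ observations on each side of the break, at the rate $n^{-1/2}+s\log p/n$. This rate is minimax optimal even for fully observed sparse networks. We also obtain confidence intervals for individual changes, simultaneous tests, and a scan that recovers the changed edges when the break points are unknown.

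## 1 Introduction

Changes in effective connectivity, the directed influence of one brain region on another [1], accompany changes of task and of clinical state. A common way to study them is to fit a piecewise stationary VAR model, detect its break points, and compare the Granger causal networks of adjacent segments. Detection is well developed for sparse networks [2, 3, 4]. Bai, Safikhani and Michailidis [5] made it practical for very long recordings, with the aim of finding the connections that drive each break. They left open how to test for changes in individual entries, or groups of entries, of the networks.

Two features of brain recordings make this hard. The networks need not be sparse, and most of the brain is not recorded. Tests for single VAR coefficients [6, 7] assume a sparse and fully observed network. The closest work is that of Wang, Ma and Shojaie [8], who estimate and test the difference of two transition matrices directly. They need full observation and sparsity of the difference of the two precision matrices, and one changed edge can destroy the latter. Cho, Kley and Li [9] treat changes in dense regressions whose design covariance is constant in time, with an approximately sparse inverse. In a VAR, the break itself changes the design covariance.

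With hidden nodes, known identification results use a sparse plus low rank structure [10, 11], non-Gaussian noise or restrictions on the hidden connections [12], or a symmetric transition matrix with isotropic noise [13]. The analysis in [14] assumes that the confounding bias is the same in every environment.

This paper shows that the drivers of a break can be found without recording the whole network and without estimating it. Our results are as follows.

* Hidden nodes bias the lag-one coefficients of the regression on the entire recorded past by exactly the same amount on both sides of the break (Theorem 1).
* Although that regression is dense and $p$ may far exceed $n$, each change can be estimated at rate $n^{-1/2}+s\log p/n$, with a normal limit when $s\log(np)=o(\sqrt n)$ (Theorem 2).
* This rate is optimal, so density and hidden nodes cost only a constant factor (Theorem 3).
* The break points need not be known (Theorem 4).

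Several ideas come from elsewhere. The bias correction follows the debiased lasso and sample splitting [15, 16]. Differences of covariance matrices are used to cancel confounding in [17], where the noise changes and the coefficients do not. Step 2 adapts Blackwell approachability with a polynomial potential [18], and is related to online multicalibration [19] and online debiasing [7]. The lower bound adapts a construction of Cai and Guo [20].

## 2 Methods

### 2.1 Partially Observed VAR Models with Structural Breaks

Let $x_t\in\mathbb R^N$ be the state of the whole network and let $1=t_0<t_1<\dots<t_{m_0+1}=T+1$. For $t_k\le t<t_{k+1}$,
$$
x_t=\Phi^{(1,k)}x_{t-1}+\dots+\Phi^{(q,k)}x_{t-q}+\epsilon_t ,
$$
with independent innovations $\epsilon_t\sim\mathcal N(0,\Sigma_k)$. We record only the first $p\ge2$ coordinates of $x_t$, denoted by $y_t$. The number $N\ge p$ is unknown and arbitrary. The minimum spacing is $D_T=\min_k(t_{k+1}-t_k)$.

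Except in Step 5 and Theorem 4, we compare two fixed disjoint windows of $n$ consecutive time points, each contained in a segment. We label these segments $0$ and $1$; they may coincide. Set
$$
\Delta^{(h)}=\Phi^{(h,1)}-\Phi^{(h,0)},\qquad \delta_l=\sum_{h=1}^q|\Delta^{(h)}e_l| .
$$
Node $l$ is a *changed sender* if $\delta_l>0$.

The target is $\theta=\Delta^{(h)}_{ij}$ with $i,j\le p$. We call this entry *leading* if $\Delta^{(r)}e_j=0$ for all $r<h$. Every lag-one entry is leading, so for $q=1$ this is no restriction. Every entry of an unchanged sender is also leading.

**Notation:** $|\cdot|$ is the Euclidean norm of a vector or the size of a set, and $\|\cdot\|$ applied to a matrix is the operator norm.

A *filter* is a square summable sequence $a=(a_r)_{r\ge0}$ in $\mathbb R^p$, acting by $a[y]_t=\sum_r a_r^\top y_{t-r}$. Filters carry the $\ell_2$ inner product and norm $\|a\|$. The unit filter at lag $r$ and node $l$ is $e_{r,l}$, and we abbreviate $e=e_{h,j}$. With $a_{[l]}=(a_{r,l})_{r\ge0}$, put
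$$\|a\|_{2,1}=\sum_l\|a_{[l]}\|,\qquad \|a\|_{2,\infty}=\max_l\|a_{[l]}\|.$$
For a constant $w>1$, put $(Wa)_r=w^ra_r$ and $\|a\|_w=\|Wa\|$. The projections onto lags $r\ge1$ and $1\le r\le L$ are $\Pi$ and $\Pi_L$.

If $y^k$ is the stationary recorded process of segment $k$, the operator $\Gamma_k$ is defined by
$$\langle a,\Gamma_kb\rangle=\operatorname{Cov}(a[y^k]_t,\,b[y^k]_t).$$
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $q$ and on the constant $M$ of Assumption A1 below.

### 2.2 A Balanced Filter Contrast (BFC) Algorithm

The algorithm builds two filters. The first, $u$, gives a residual of $y_{i,t}$ that is nearly uncorrelated with the past of each recorded node in segment 1. The second, $v$, isolates $y_{j,t-h}$ in the same sense in segment 0. Neither has to be close to the corresponding population regression filter. The contrast $\langle u,(\Gamma_1-\Gamma_0)v\rangle$ then equals $\theta$ plus two terms that involve only the changed senders, and these terms are estimated and removed.

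Fix $\ell\ge\log(np)$, with equality as the default. The constants $w,K,R,R',\kappa$ are specified in Section 3.1. Let
$$
L=\lceil K\ell\rceil,\qquad m=\lfloor n/(9L)\rfloor,\qquad \lambda=m^{-1/2}.
$$

**Step 1. Batching.** Cut each window into $3m$ batches of length $3L$, ignoring any remainder. For batch $\tau$ of window $k$, define $\widehat\Gamma_{k,\tau}$ on filters with lags at most $L$ by
$$\langle a,\widehat\Gamma_{k,\tau}b\rangle=\frac1L\sum_t a[y]_t\,b[y]_t,$$
where $t$ runs over the last $L$ points of the batch. The first $L$ points of a batch are never used.

**Step 2. Balancing.** Given a window $k$, a base filter $a^\circ$ and a target $b^\circ$, start from $G_0=0$. For $\tau=1,\dots,m$, compute
$$
\begin{aligned}
z_{\tau,[l]}&=\big(m+\|G_{\tau-1,[l]}\|^2\big)^{L-1}G_{\tau-1,[l]}\quad(l\le p),
&\phi_\tau&=R\,\frac{W^{-2}z_\tau}{\|W^{-1}z_\tau\|},\\
\xi_\tau&=\Pi_L\{b^\circ-\widehat\Gamma_{k,\tau}(a^\circ+\phi_\tau)\},
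&G_\tau&=G_{\tau-1}+\xi_\tau ,
\end{aligned}
$$
with $\phi_\tau=0$ if $z_\tau=0$. The output is $a^\circ+m^{-1}\sum_\tau\phi_\tau$.

Let $u$ be the output for $(k,a^\circ,b^\circ)=(1,e_{0,i},0)$. Let $v$ be the output for $(k,a^\circ,b^\circ)=(0,0,e)$.

**Step 3. Correction for feedback.** Let $\bar\Gamma_k$ be the average of $\widehat\Gamma_{k,\tau}$ over $m<\tau\le2m$. Over filters $a=\Pi_La$ with $\|a\|_w\le R'$, solve
$$
\begin{aligned}
\widehat\alpha&\in\arg\min_a\ \tfrac12\langle a,\bar\Gamma_0a\rangle-\langle a,(\bar\Gamma_1-\bar\Gamma_0)u\rangle+\kappa\lambda\|a\|_{2,1},\\
\widehat\beta&\in\arg\min_a\ \tfrac12\langle a,\bar\Gamma_1a\rangle-\langle a,(\bar\Gamma_1-\bar\Gamma_0)v\rangle+\kappa\lambda\|a\|_{2,1}.
\end{aligned}
$$
A feasible point within $\lambda^2$ of the minimum value suffices.

**Step 4. Estimate and standard error.** For $2m<\tau\le3m$, let
$$
Z_\tau=\langle\widehat\alpha,e\rangle+\langle u,\widehat\Gamma_{1,\tau}(v-\widehat\beta)\rangle-\langle u+\widehat\alpha,\widehat\Gamma_{0,\tau}v\rangle .
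$$
Return
$$\widehat\theta=\frac1m\sum_\tau Z_\tau,\qquad \widehat\sigma^2=\frac1{m(m-1)}\sum_\tau(Z_\tau-\widehat\theta)^2 .$$

**Step 5 (for unknown break points). Block scan.** As in [5], divide the time axis into blocks of length $b_T$, here with $n\le b_T\le D_T/5$. Let $I_r$ be the first $n$ points of block $r$. For $3\le r\le T/b_T-2$, estimate all lag-one changes twice, from $(I_{r-1},I_{r+1})$ and from $(I_{r-2},I_{r+2})$. Report the edge $j\to i$ at block $r$ if both estimates exceed a threshold $\eta$ in absolute value.

### 2.3 Computational Complexity of BFC

Multiplying a filter by $\widehat\Gamma_{k,\tau}$ costs $O(pL^2)$ operations. A run of Step 2 therefore costs $O(npL)$, which is nearly linear in the size of the data. Step 3 consists of convex programs in $pL$ variables, and standard methods reach the required accuracy in polynomial time.

The pair $(u,\widehat\alpha)$ depends only on $i$, and $(v,\widehat\beta)$ only on $(j,h)$. All $p^2q$ entries thus take $O(np^2qL)$ operations and $p(q+1)$ convex programs. Step 5 reads at most $nT/b_T$ of the $T$ observations.

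### 2.4 Theoretical Results for BFC

The proofs are in Appendix A. Let $A_k(z)=I-\sum_h\Phi^{(h,k)}z^h$.

* **A1.** In every segment, $\det A_k(z)\ne0$ for $|z|\le1$. On $|z|=1$, the eigenvalues of the spectral density $f_k=A_k^{-1}\Sigma_k(A_k^{-1})^*$ lie in $[M^{-1},M]$. The initial values are centered Gaussian and independent of the innovations, and $\|\operatorname{Cov}(x_t)\|\le M$ for all $t$.
* **A2.** $\Sigma_0=\Sigma_1$, and every changed sender is recorded: $\delta_l=0$ for $l>p$.
* **A3.** For some $s\ge1$ and a sufficiently small $c_*=c_*(M,q)>0$,
$$\sum_{l}\min\{1,\delta_l\sqrt{n/\ell}\}\le s,\qquad (s+\ell^2)\ell^2\le c_*n .$$

**Remark 1.** A1 is the spectral condition of [5], imposed on the whole network, with a bound on the transients. It does not restrict the pattern of connections. Hidden nodes may drive recorded ones, receive feedback from them, and have correlated noise. Under A2, a changed connection may end at a hidden node. The first part of A3 holds if there are at most $s$ changed senders, and it also allows weakly sparse changes. Section 3.2 shows that neither half of A2 can be dropped.

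Let $\sum_{r\ge1}B^{(r,k)}y^k_{t-r}$ be the best linear predictor of $y^k_t$ from its own past.

**Theorem 1.** *Under A1 and A2, every leading entry satisfies*
$$\Delta^{(h)}_{ij}=B^{(h,1)}_{ij}-B^{(h,0)}_{ij}.$$
*In particular, the two stationary laws of the recorded process determine every lag-one change between recorded nodes.*

The next theorem is the main result. Let $F$ be the standard normal distribution function.

**Theorem 2.** *Suppose A1–A3 hold and $\theta=\Delta^{(h)}_{ij}$ is leading.*

*(a) For $1\le x\le5\ell$, with probability at least $1-2e^{-x}-e^{-5\ell}$,*
$$|\widehat\theta-\theta|\le C\Big(\sqrt{\frac xn}+\frac{s\ell}{n}\Big).$$

*(b) With probability at least $1-C\ell/n$ we have $c\le\sqrt n\,\widehat\sigma\le C$. Moreover,*
$$\sup_{x\in\mathbb R}\Big|\mathbb P\Big(\frac{\widehat\theta-\theta}{\widehat\sigma}\le x\Big)-F(x)\Big|\le\frac{Cs\ell}{\sqrt n}.$$

*(c) Let $\mathcal E$ be any nonempty set of leading entries, fix $\gamma\in(0,1)$, and define $x_*$ by $1-F(x_*)=\gamma/(2|\mathcal E|)$. If $(\ell^4+s^2\ell^3)/n\to0$, then the intervals $\widehat\theta\pm x_*\widehat\sigma$ cover all entries of $\mathcal E$ simultaneously with probability at least $1-\gamma-o(1)$.*

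**Remark 2.** No bound depends on $N$ or on the number of edges, and Steps 1–4 do not use $s$. Parts (b) and (c) give the tests for entries and for groups of entries asked for in [5]. Part (c) also tests the hypothesis that sender $j$ is unchanged at every lag, since all its entries are leading under that hypothesis.

For the lower bound, let $T=2n$ and let the windows be the two halves of the record. Let $\mathcal C_s$ be the class of systems with $N=p$ and $q=1$ that satisfy A1 with $M=2$ and A2, and whose two transition matrices are supported on a common set of at most $s$ entries.

**Theorem 3.** *Fix $\omega\in(0,1/2)$. Suppose $2\le s\le p^\omega$, $s\log p\le n$ and $p\ge p_0(\omega)$. Put $\theta=\Delta^{(1)}_{21}$ and $r_n=n^{-1/2}+s\log p/n$. There is $c=c(\omega)>0$ such that*
$$\inf_{\widetilde\theta}\ \sup_{\mathcal C_s}\ \mathbb P\big(|\widetilde\theta-\theta|\ge c\,r_n\big)\ge\tfrac38 .$$
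*Any interval with coverage $0.95$ throughout $\mathcal C_s$ has length at least $c\,r_n$ with probability at least $0.65$ under white noise.*

**Remark 3.** For $s\le p$ we have $s\log(np)/n\le Cr_n$, as one sees by treating $p\ge n^{1/4}$ and $p<n^{1/4}$ separately. So, in the common range of Theorems 2 and 3, $r_n$ is the minimax rate. It is the same for fully observed sparse networks as for dense networks with hidden nodes.

**Theorem 4.** *Suppose A1 holds, and A2 and A3 hold at every break point.*

*(a) Take $\ell=\log(Tp)$, assume $s^2\ell\le n$, and run Step 5 with $\eta=C\sqrt{\ell/n}$. With probability at least $1-1/T$, both of the following hold.*

* *If $j\to i$ is reported at block $r$, its lag-one coefficient changes at a break point in one of the blocks $r-2,\dots,r+2$.*
* *Every lag-one change between recorded nodes that exceeds $2\eta$ in absolute value is reported at the block containing its break point.*

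*(b) Suppose $D_T\ge2n$. Let $\widehat t$ be an estimate of a break point $t^*$, possibly computed from the same data, with $\mathbb P(|\widehat t-t^*|>\varepsilon n)\le\varepsilon$. Cut the time axis into cells of length $n$ with an independent uniform offset. Use as windows the two cells adjacent to the one containing $\widehat t$. Then every probability bound in Theorem 2 holds up to an additional $3\varepsilon$.*

**Remark 4.** To find all changes of size at least $\vartheta$ in part (a), it suffices to take $n$ of order $\ell/\vartheta^2+s^2\ell+\ell^4$. If $b_T$ and $D_T$ are proportional to $T$, the number of observations read is of this same order, so it grows only polylogarithmically in $T$.

## 3 Results

We specify the tuning constants, work out exact examples that show the role of each assumption, and compare with the closest method.

### 3.1 Tuning parameter selection

All constants depend only on $(M,q)$ and are chosen in this order.

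1. $w$ is given by Lemma 1.
2. $K$ is large enough that $L\ge q$ and $w^{-L}\le e^{-10\ell}$.
3. $R=2M(w^q+2M+1)$.
4. $R'$ and $\kappa$ are large enough for Lemma 6.
5. $c_*$ in A3 is chosen last.

### 3.2 Exact Scenarios

Scenarios A–C use three nodes, of which the third is hidden:
$$
x_{1,t}=\varphi x_{1,t-1}+\epsilon_{1,t},\qquad x_{2,t}=ax_{1,t-1}+bx_{3,t-1}+\epsilon_{2,t},\qquad x_{3,t}=\epsilon_{3,t}.
$$
Here $\epsilon_{1,t}$ and $\epsilon_{3,t}$ have unit variances and correlation $\varrho$. The noise $\epsilon_{2,t}$ is independent of them and has variance $\sigma^2$.

**A. Separate VAR fits report a false driver.** Take $(a,b,\sigma^2,\varrho)=(0,1,1,\frac12)$ and let $\varphi$ change from $0$ to $\frac12$. There is no edge $1\to2$ in either segment. The population VAR(1) fit to the recorded nodes gives that edge the coefficient
$$\varrho\,\{(1-\varphi^2)^{-1}-\varphi^2\varrho^2/2\}^{-1},$$
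which moves from $1/2$ to $48/125$. The predictor based on the entire past is $\varrho(x_{1,t-1}-\varphi x_{1,t-2})$. Its lag-one coefficient is biased but constant, as Theorem 1 asserts.

**B. The edges themselves are not identifiable.** For $\varphi=0$, the recorded law depends only on $a+b\varrho$ and $b^2(1-\varrho^2)+\sigma^2$. With $\varrho=\frac12$, the choices $(a,b,\sigma^2)=(\frac12,0,\frac74)$ and $(0,1,1)$ give the same law.

**C. Both halves of A2 are needed.** Let $\varphi=0$. By the formulas in B, the following three breaks give the same pair of stationary recorded laws.

| Parameter that changes | Fixed parameters | $\Delta^{(1)}_{21}$ |
|---|---|---|
| recorded edge, $a:-\frac12\to\frac12$ | $b=0,\ \sigma^2=\frac74,\ \varrho=\frac12$ | $1$ |
| edge from a hidden sender, $b:-1\to1$ | $a=0,\ \sigma^2=1,\ \varrho=\frac12$ | $0$ |
| noise correlation, $\varrho:-\frac12\to\frac12$ | $a=0,\ b=1,\ \sigma^2=1$ | $0$ |

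**D. The leading condition is needed at every lag $h\ge2$.** Take any system satisfying A1 and A2, and any reals $b_0,b_1$. Add a hidden node $x_{N+1,t}=b_kx_{j,t-1}+\epsilon_{N+1,t}$, whose noise is independent with small variance $\sigma^2$. Add $x_{N+1,t-h+1}-b_kx_{j,t-h}$ to the equation of node $i$, and lower the variance of $\epsilon_{i,t}$ by $\sigma^2$.

The added term equals $\epsilon_{N+1,t-h+1}$, so both stationary recorded laws are unchanged. A2 still holds, and so does A1 with another $M$. Yet $\Delta^{(h)}_{ij}$ has moved by the arbitrary amount $b_0-b_1$.

### 3.3 Comparison with Other Methods

The gain over [8] is large even without hidden nodes. Let $q=1$, $\Sigma_0=\Sigma_1=I$ and $\Phi=g\,e_1^\top$, where
$$g=\big(\varphi,(p-1)^{-1/2},\dots,(p-1)^{-1/2}\big)^\top.$$
The stationary covariance is $I+gg^\top/(1-\varphi^2)$, and its inverse is $I-gg^\top/2$.

Changing the single coefficient $\varphi$ from $0$ to $\frac12$ therefore changes $s_\Omega=2p-1$ entries of the precision matrix. Theorem 1 of [8] requires $n\gtrsim s_\Omega^2\log p$, which here means $n\gtrsim p^2\log p$. Our results apply with $s=1$ once $n\gg\log^4(np)$.

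## 4 Discussion

The change in a network can be much easier to learn than the network. Under A2, the recorded process after the break is a causal linear transform of the recorded process before it, and the perturbation enters only through the changed senders. This fact cancels the confounding bias. It also leaves a correction that is sparse even though the network is dense.

The results have limits. A2 is a substantive assumption, and Scenario C shows that the stationary recorded laws cannot confirm it. The statistical bounds assume Gaussian noise. The tuning constants require a bound on $M$, we have not optimized them, and we report no numerical experiments. Confidence intervals for the break locations, the other question raised in [5], are not treated here.

## Appendix A. Technical Proofs of Theoretical Results

### A.1 Proof of Theorem 1

We drive both segments with the same innovations and compute one cross-covariance in two ways. First we record some consequences of A1. The exponential weights are the device of Combes and Thomas [21].

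**Lemma 1.** *Write $A_k(z)^{-1}=\sum_{r\ge0}H_{k,r}z^r$. There are $\rho\in(0,1)$ and $1<w<\min\{2,1/\rho\}$, depending only on $(M,q)$, such that $\|H_{k,r}\|\le C\rho^r$, $\|\Phi^{(h,k)}\|\le M$ and $M^{-1}I\preceq\Gamma_k\preceq MI$. For finitely supported $a$,*
$$
\|\Gamma_ka\|_w\le2M\|a\|_w,\qquad\langle W^2a,\Gamma_ka\rangle\ge\|a\|_w^2/(2M).\tag{1}
$$

*Proof.* By Parseval's identity, any filter of the full stationary process has variance between $M^{-1}$ and $M$ times its squared norm. This gives the bounds on $\Gamma_k$.

For a unit vector $b$, the variable $b^\top\epsilon_t$ is such a filter with norm at least one. Its variance is at most that of $b^\top x_t$. Hence $M^{-1}I\preceq\Sigma_k\preceq MI$. The formula for $f_k$ then gives $\|A_k\|\le M$ and $\|A_k^{-1}\|\le M$ on $|z|=1$. Cauchy's estimate gives $\|\Phi^{(h,k)}\|\le M$.

For $\rho$ close to one and $1\le|z|\le1/\rho$, it follows that $\|A_k(z)-A_k(z/|z|)\|\le1/(2M)$. So $A_k^{-1}$ is analytic on $|z|\le1/\rho$, with norm at most $2M$ on the boundary. Thus $\|H_{k,r}\|\le2M\rho^r$.

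The $(r,r')$ block of $\Gamma_k$ therefore has norm at most $C\rho^{|r-r'|}$. By Schur's test,
$$\|W\Gamma_kW^{-1}-\Gamma_k\|\le C\sum_{d\in\mathbb Z}\rho^{|d|}|w^d-1|.$$
This is at most $1/(2M)$ for $w$ close to one, which gives (1). ∎

**Lemma 2.** *Under A1 and A2 there are bounded linear maps $P,Q$ on filters, with ranges supported on lags $r\ge1$, such that for all filters $a,b$,*
$$
\langle a,(\Gamma_1-\Gamma_0)b\rangle=\langle Pa,\Gamma_0b\rangle+\langle\Gamma_1a,Qb\rangle.\tag{2}
$$
*If $\Delta^{(h)}_{ij}$ is leading, then*
$$
\langle Pa,e\rangle=\sum_{l\le p}a_{0,l}\,\Delta^{(h)}_{lj}.\tag{3}
$$
*If A3 also holds, then $J=\{l:\delta_l>\sqrt{\ell/n}\}$ has at most $s$ elements, and*
$$
\|Pa\|_w\le C\|a\|_w,\qquad\sum_{l\notin J}\|(Pa)_{[l]}\|\le Cs\lambda\|a\|,\qquad\|Pa\|_{2,1}\le C\sqrt s\,\|a\|.\tag{4}
$$
*The bounds (4) also hold for $Q$.*

*Proof.* Let $z$ act as the lag operator. Since $\Sigma_0=\Sigma_1$, we may realize the two stationary processes as $x^k=A_k(z)^{-1}\epsilon$ with the same $\epsilon$. Put $\Delta(z)=\sum_h\Delta^{(h)}z^h=A_0(z)-A_1(z)$. Then
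$$x^1=(I+A_1^{-1}\Delta)x^0,\qquad x^0=(I-A_0^{-1}\Delta)x^1 .$$
The hidden columns of $\Delta(z)$ vanish, so these relations close on the recorded nodes:
$$y^1_t=y^0_t+\sum_{r\ge1}\mathsf P_ry^0_{t-r},\qquad y^0_t=y^1_t-\sum_{r\ge1}\mathsf Q_ry^1_{t-r}.$$
Here $\mathsf P_r$ is the upper left $p\times p$ block of $\sum_{d\le\min(r,q)}H_{1,r-d}\Delta^{(d)}$. The matrix $\mathsf Q_r$ is defined in the same way with $H_{0,r-d}$.

Define $(Pa)_r=\sum_{r'<r}\mathsf P_{r-r'}^\top a_{r'}$, and define $Q$ likewise. Then $a[y^1]=(a+Pa)[y^0]$ and $b[y^0]=(b-Qb)[y^1]$. Consequently
$$\langle a+Pa,\Gamma_0b\rangle=\operatorname{Cov}(a[y^1]_t,b[y^0]_t)=\langle\Gamma_1a,b-Qb\rangle,$$
which is (2).

For a leading entry, $\mathsf P_re_j=0$ for $r<h$, and $\mathsf P_he_j$ is the recorded part of $\Delta^{(h)}e_j$. This gives (3).

Lemma 1 gives $\|\mathsf P_r\|\le C\rho^r$ and $|\mathsf P_re_l|\le C\rho^r\delta_l$. By Young's convolution inequality, $P$ is bounded in $\|\cdot\|$ and in $\|\cdot\|_w$, and $\|(Pa)_{[l]}\|\le C\delta_l\|a\|$.

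A3 gives $|J|\le s$, $\sum_{l\notin J}\delta_l\le s\lambda$ and $s\lambda^2\le1$. The second bound in (4) follows. The third follows from it by Cauchy–Schwarz on $J$. The argument for $Q$ is identical. ∎

*Proof of Theorem 1.* The operator $\Pi\Gamma_k\Pi$ is invertible on the range of $\Pi$. Hence there is a unique filter $u^k$ with lag-zero part $e_i$ and $\Pi\Gamma_ku^k=0$. It is the prediction error filter, so $u^k_{h,j}=-B^{(h,k)}_{ij}$. There is also a filter $v^*=\Pi v^*$ with $\Pi\Gamma_0v^*=e$.

Apply (2) to $(u^1,v^*)$. Its right side is $\langle Pu^1,e\rangle=\Delta^{(h)}_{ij}$ by (3). Since $\langle u^k,\Gamma_kv^*\rangle=0$ for $k=0,1$, its left side is
$$\langle u^0-u^1,\Gamma_0v^*\rangle=\langle u^0-u^1,e\rangle=B^{(h,1)}_{ij}-B^{(h,0)}_{ij}.\qquad∎$$

### A.2 Proof of Theorem 2

We show that the bias of $\widehat\theta$ is a sum of two products. Step 2 makes one factor in each product $O(\lambda)$, and Step 3 makes the other $O(s\lambda)$.

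By the choice of $K$, each of $\rho^L$, $w^{-L}$ and $e^{-L}$ is at most $e^{-10\ell}$. Also $mL\asymp n$ and $\lambda^2\asymp\ell/n$. By taking $c_*$ small, we may assume that $\ell$, $m/L^3$ and $m/(sL)$ exceed any required constant.

**Lemma 3.** *Retain the last $2L$ recorded observations of each batch. Their joint law is within total variation $Ce^{-9\ell}$ of the law under which the batches are independent and stationary.*

*Proof.* Consider a batch that starts at time $t'+1$ in segment $k$. For a retained time $t$,
$$x_t=\sum_{r=0}^{t-t'-1}H_{k,r}\epsilon_{t-r}+\sum_{r=1}^q\sum_{d=r}^qH_{k,t-t'-r}\Phi^{(d,k)}x_{t'+r-d}.$$
The first sums are independent across batches. Each coordinate of the second sum has standard deviation at most $C\rho^L$. Independent stationary batches have the same decomposition.

So the two Gaussian laws, of dimension at most $2np$, have covariances that differ by at most $C\rho^L$ in each entry. They differ by at most $Cnp\rho^L$ in Frobenius norm. The covariance of the independent batches is at least $M^{-1}I$. The Gaussian Kullback–Leibler formula and Pinsker's inequality complete the proof. ∎

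From now on the batches are independent and stationary.

**Lemma 4.** *Let $a,b$ be fixed filters with lags at most $L$, and let $\zeta=\langle b,(\widehat\Gamma_{k,\tau}-\Gamma_k)a\rangle$. Then*
$$
\operatorname{sd}(\zeta)\le C\|b\|\min\{\|a\|,\ \|a\|_w/\sqrt L\}.\tag{5}
$$
*Suppose that each of $\zeta_1,\dots,\zeta_m$ is, conditionally on the past, a centered Gaussian quadratic form with standard deviation at most $\sigma$. Then the conditional fourth moments are at most $15\sigma^4$, and for $0<x\le m/9$,*
$$
\mathbb P\big(|\zeta_\tau|>3\sigma(x+1)\big)\le2e^{-x},\qquad
\mathbb P\Big(\Big|\frac1m\sum_\tau\zeta_\tau\Big|>2\sigma\sqrt{\frac xm}\Big)\le2e^{-x}.\tag{6}
$$

*Proof.* Let $Y$ be the retained batch, with covariance $V\preceq MI$. Let $T_aY$ be the vector of the $L$ outputs of the filter $a$. Then
$$\|T_a\|\le\sum_r|a_r|\le\min\{\sqrt{L+1}\,\|a\|,\ C\|a\|_w\},\qquad\|T_b\|_F=\sqrt L\,\|b\|.$$
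For symmetric $S$,
$$
\operatorname{Var}(Y^\top SY)=2\|V^{1/2}SV^{1/2}\|_F^2.\tag{7}
$$
Applying this to the symmetric part of $T_b^\top T_a/L$ proves (5).

A centered Gaussian quadratic form can be written as $\sum_r\mu_r(N_r^2-1)$, with independent standard normal $N_r$ and $2\sum\mu_r^2\le\sigma^2$. Its fourth cumulant is $48\sum\mu_r^4\le12\sigma^4$, which gives the moment bound. Its moment generating function is at most $\exp(t^2\sigma^2)$ for $|t|\le1/(3\sigma)$. Chernoff's bound gives (6). ∎

A $\frac12$-net of the unit filters supported on one node and on lags $1,\dots,L$ has at most $p5^L$ points, and $mp5^L\le e^{2L}$. Apply (5) and (6) on this net with $x=3L$. For any predictable filters $a_\tau$ with lags at most $L$ and $\|a_\tau\|_w\le C$, we obtain, with probability at least $1-4e^{-L}$,
$$
\max_\tau\|\Pi_L(\widehat\Gamma_{k,\tau}-\Gamma_k)a_\tau\|_{2,\infty}\le C\sqrt L,\qquad
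\Big\|\frac1m\sum_\tau\Pi_L(\widehat\Gamma_{k,\tau}-\Gamma_k)a_\tau\Big\|_{2,\infty}\le C\lambda.\tag{8}
$$
Here $\tau$ ranges over a group of $m$ batches.

**Lemma 5.** *Put $g_1=\Pi\Gamma_1u$ and $g_0=\Pi\Gamma_0v-e$. Always $\|u\|_w,\|v\|_w\le R+1$. With probability at least $1-Ce^{-L}$,*
$$\|g_0\|_{2,\infty}+\|g_1\|_{2,\infty}\le C\lambda .$$

*Proof.* The first claim holds because $\|\phi_\tau\|_w\le R$. For the second, consider either run of Step 2 and the potential
$$\Psi_\tau=\sum_l\big(m+\|G_{\tau,[l]}\|^2\big)^L.$$

Fix $\tau$ and condition on the earlier batches. Write $G=G_{\tau-1}$, $z=z_\tau$, $\phi=\phi_\tau$, $\xi=\xi_\tau$ and $\psi_l=m+\|G_{[l]}\|^2$. The conditional mean of $\xi$ is $\bar\xi=\Pi_L\{b^\circ-\Gamma_k(a^\circ+\phi)\}$.

*The drift is negative.* By (1), $\|b^\circ-\Gamma_ka^\circ\|_w\le w^q+2M$ and $\|\bar\xi\|_w\le C$. Since $z=\|W^{-1}z\|\,W^2\phi/R$, (1) also gives
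$$
\langle z,\bar\xi\rangle\le\|W^{-1}z\|\Big(w^q+2M-\frac R{2M}\Big)=-\|W^{-1}z\|.\tag{9}
$$

*Expansion of the potential.* Put
$$\chi_l=\frac{2\langle G_{[l]},\xi_{[l]}\rangle+\|\xi_{[l]}\|^2}{\psi_l},$$
so that $\Psi_\tau=\sum_l\psi_l^L(1+\chi_l)^L$.

Let $\Omega_\tau$ be the event $\|\xi_\tau\|_{2,\infty}\le C\sqrt L$. By (8), all these events hold together with probability at least $1-4e^{-L}$. We have $\|G_{[l]}\|/\psi_l\le m^{-1/2}$, and $m/L^3$ is large, so $L|\chi_l|\le1$ on $\Omega_\tau$. Now $\exp(x)\le1+x+x^2$ for $|x|\le1$, and $1+x+x^2>0$ for all $x$. Therefore
$$
\Psi_\tau\mathbf 1_{\Omega_\tau}\le\sum_l\psi_l^L(1+L\chi_l+L^2\chi_l^2).\tag{10}
$$

Lemma 4, applied to the $L$ coordinates of $\xi_{[l]}$ and to the direction $G_{[l]}$, gives the conditional bounds
$$\mathbb E\|\xi_{[l]}\|^4\le C,\qquad \mathbb E\langle G_{[l]},\xi_{[l]}\rangle^2\le\langle G_{[l]},\bar\xi_{[l]}\rangle^2+C\psi_l/L .$$
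Since $\psi_l\ge m\ge L$, it follows that
$$
\begin{aligned}
L\sum_l\psi_l^L\,\mathbb E\chi_l&\le2L\langle z,\bar\xi\rangle+\frac{CL}m\Psi_{\tau-1},\\
L^2\sum_l\psi_l^L\,\mathbb E\chi_l^2&\le8L^2\sum_l\psi_l^{L-2}\langle G_{[l]},\bar\xi_{[l]}\rangle^2+\frac{CL}m\Psi_{\tau-1}.
\end{aligned}
$$

*The drift absorbs the remaining quadratic term.* We have $|\langle G_{[l]},\bar\xi_{[l]}\rangle|/\psi_l\le Cm^{-1/2}$. Hence
$$8L^2\sum_l\psi_l^{L-2}\langle G_{[l]},\bar\xi_{[l]}\rangle^2\le\frac{CL^2}{\sqrt m}\sum_l|\langle z_{[l]},\bar\xi_{[l]}\rangle|\le\frac{CL^2}{\sqrt m}\|W^{-1}z\|\,\|\bar\xi\|_w\le2L\|W^{-1}z\| .$$
By (9) and (10), the conditional mean of $\Psi_\tau\mathbf 1_{\Omega_\tau}$ is at most $(1+CL/m)\Psi_{\tau-1}$.

*Conclusion.* Iterating from $\Psi_0=pm^L$ gives
$$\mathbb E\big[\Psi_m\mathbf 1_{\Omega_1\cap\dots\cap\Omega_m}\big]\le pm^Le^{CL}.$$
By Markov's inequality, $\Psi_m\le m^Le^{(C+2)L}$ outside an event of probability at most $5e^{-L}$. Taking $L$-th roots gives $\|G_m\|_{2,\infty}\le C\sqrt m$.

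If $a$ is the output of the run, then
$$\Pi_L(b^\circ-\Gamma_ka)=\frac{G_m}m-\frac1m\sum_\tau(\xi_\tau-\bar\xi_\tau).$$
By (8), this has $\|\cdot\|_{2,\infty}$ norm at most $C\lambda$. On lags beyond $L$ the filter $b^\circ$ vanishes, and $\Gamma_ka$ has norm at most $w^{-L}\|\Gamma_ka\|_w\le C\lambda$ there. ∎

**Lemma 6.** *Put $\alpha=Pu$ and $\beta=Qv$. For sufficiently large constants $R'$ and $\kappa$, with probability at least $1-Ce^{-L}$,*
$$\|\widehat\alpha-\alpha\|+\|\widehat\beta-\beta\|\le C\sqrt s\,\lambda,\qquad\|\widehat\alpha-\alpha\|_{2,1}+\|\widehat\beta-\beta\|_{2,1}\le Cs\lambda .$$

*Proof.* Condition on the first $m$ batches of both windows, and assume that the conclusion of Lemma 5 holds.

*A restricted eigenvalue bound.* We argue as in [22]. Let $s_0=\lfloor c_1m/L\rfloor$ for a small constant $c_1$. Consider unit filters on lags $1,\dots,L$ supported on at most $s_0$ nodes. Taking a $\frac14$-net for each maximal support gives at most $p^{s_0}9^{Ls_0}\le e^{3Ls_0}$ points.

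Apply (5) and (6) with $x=7Ls_0$ to all pairs of net points. With probability at least $1-4e^{-L}$, for both $k$ and all such unit filters $a,b$,
$$|\langle a,(\bar\Gamma_k-\Gamma_k)b\rangle|\le C\sqrt{c_1}\le1/(4M).$$
Split any $d=\Pi_Ld$ into groups of $s_0$ nodes, in decreasing order of $\|d_{[l]}\|$. The norms of the pieces sum to at most $\|d\|+\|d\|_{2,1}/\sqrt{s_0}$. Hence
$$
\langle d,\bar\Gamma_kd\rangle\ge\frac1{2M}\Big(\|d\|^2-\frac{\|d\|_{2,1}^2}{s_0}\Big).\tag{11}
$$

*The population equations.* Let $d=\Pi_Ld$. Apply (2) to $(u,d)$ and to $(d,v)$, and note that $\langle Pd,e\rangle=0$ by (3). This gives
$$
\langle d,(\Gamma_1-\Gamma_0)u-\Gamma_0\alpha\rangle=\langle g_1,Qd\rangle,\qquad
\langle d,(\Gamma_1-\Gamma_0)v-\Gamma_1\beta\rangle=\langle Pd,g_0\rangle.\tag{12}
$$
By (4) and Lemma 5, both right sides are at most $C\sqrt s\,\lambda\|d\|$ in absolute value.

*The basic inequality.* Let $\alpha^\circ=\Pi_L\alpha$. By (4), $\alpha^\circ$ is feasible for large $R'$, and
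$$\|\alpha-\alpha^\circ\|_{2,1}\le C\sqrt p\,w^{-L}\le C\lambda .$$
By (8), for large $\kappa$, with probability at least $1-Ce^{-L}$,
$$\big\|\Pi_L\{(\bar\Gamma_1-\Gamma_1)u-(\bar\Gamma_0-\Gamma_0)(u+\alpha^\circ)\}\big\|_{2,\infty}\le\kappa\lambda/2 .$$
Put $d=\widehat\alpha-\alpha^\circ$. Comparing the objective at $\widehat\alpha$ and at $\alpha^\circ$, and using (12), gives
$$\tfrac12\langle d,\bar\Gamma_0d\rangle+\tfrac{\kappa\lambda}2\|d\|_{2,1}\le C\sqrt s\,\lambda\|d\|+\lambda^2+\kappa\lambda\big(\|d\|_{2,1}+\|\alpha^\circ\|_{2,1}-\|\widehat\alpha\|_{2,1}\big).$$
By the triangle inequality and (4), the bracket is at most
$$2\sum_{l\in J}\|d_{[l]}\|+2\sum_{l\notin J}\|\alpha^\circ_{[l]}\|\le2\sqrt s\,\|d\|+Cs\lambda.$$
Since $\bar\Gamma_0\succeq0$, we obtain both
$$\|d\|_{2,1}\le C(\sqrt s\,\|d\|+s\lambda)\qquad\text{and}\qquad\langle d,\bar\Gamma_0d\rangle\le C(\sqrt s\,\lambda\|d\|+s\lambda^2).$$
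Insert these in (11). Because $s/s_0$ is small, $\|d\|^2\le C(\sqrt s\,\lambda\|d\|+s\lambda^2)$. Thus $\|d\|\le C\sqrt s\,\lambda$ and $\|d\|_{2,1}\le Cs\lambda$.

The proof for $\widehat\beta$ is the same, using the second equation in (12). ∎

**Lemma 7.** *Condition on the first $2m$ batches of both windows, and assume that the conclusions of Lemmas 5 and 6 hold. Then the $Z_\tau$ are i.i.d., and their mean $\mu$ and variance $\varsigma^2$ satisfy*
$$|\mu-\theta|\le Cs\lambda^2,\qquad c/L\le\varsigma^2\le C/L .$$

*Proof.* By (2) and (3),
$$\langle u,(\Gamma_1-\Gamma_0)v\rangle=\theta+\langle\alpha,g_0\rangle+\langle g_1,\beta\rangle.$$
The definition of $Z_\tau$ then gives
$$\mu-\theta=\langle\alpha-\widehat\alpha,g_0\rangle+\langle g_1,\beta-\widehat\beta\rangle .$$
Lemmas 5 and 6 bound this by $Cs\lambda^2$. The upper bound on $\varsigma^2$ follows from (5), since all four filters have bounded weighted norm.

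For the lower bound, the two windows are independent, so it suffices to treat $\langle a,\widehat\Gamma_{0,\tau}v\rangle$ with $a=u+\widehat\alpha$. Extend the retained stationary batch $h$ steps into the past, and call the result $Y$. Its covariance $V$ has eigenvalues in $[M^{-1},M]$. Write $\langle a,\widehat\Gamma_{0,\tau}v\rangle=Y^\top SY$ with $S$ symmetric.

Let $D$ be the matrix with $(DY)_t=y_{j,t-h}\,e_i$ at the $2L$ retained times, and $(DY)_t=0$ at the added times. Then $\|D\|_F^2=2L$. For a filter $b$, define $Ub$ by $(Ub)_{r+h}=b_{r,i}\,e_j$, with zeros at lags below $h$. Applying $b$ to $DY$ is the same as applying $Ub$ to $Y$. Hence
$$2\operatorname{tr}(SDV)=2\,\mathbb E[Y^\top SDY]=\langle Ua,\Gamma_0v\rangle+\langle a,\Gamma_0Uv\rangle .$$

The filter $Ua$ is supported on node $j$ and on positive lags. So the first term is
$$a_{0,i}+\langle Ua,g_0\rangle=1+O(\lambda).$$
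By (2), the second term is
$$\langle g_1,(I-Q)Uv\rangle+\langle\widehat\alpha-\alpha,\Gamma_0Uv\rangle .$$
This is $O(\sqrt s\,\lambda)$ by (4) and Lemmas 5 and 6.

Since $s\lambda^2$ is small, we get
$$\tfrac12\le2\operatorname{tr}(SDV)\le2M\sqrt{2L}\,\|S\|_F.$$
By (7), $\varsigma^2\ge2M^{-2}\|S\|_F^2\ge c/L$. ∎

*Proof of Theorem 2.* The total variation error in Lemma 3 and the exceptional probabilities in Lemmas 5 and 6 sum to at most $e^{-5\ell}$. We argue conditionally, as in Lemma 7.

(a) The variables $Z_\tau-\mu$ are centered Gaussian quadratic forms. By (6), $|\widehat\theta-\mu|\le2\varsigma\sqrt{x/m}\le C\sqrt{x/n}$ with probability at least $1-2e^{-x}$. Adding the bias $Cs\lambda^2\le Cs\ell/n$ proves the claim.

(b) The variables $(Z_\tau-\mu)^2$ are nonnegative, with mean $\varsigma^2$ and second moment at most $15\varsigma^4$. By Chernoff's lower tail bound, their average is at least $3\varsigma^2/4$ outside probability $e^{-m/480}$. By (6), $|\widehat\theta-\mu|\le\varsigma/2$ outside probability $2e^{-m/16}$. So $\widehat\sigma^2\ge\varsigma^2/(2m)$ outside probability $e^{-5\ell}$.

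Chebyshev's inequality gives $\widehat\sigma^2\le4\varsigma^2/m$ outside probability $15/m$. This proves the bounds on $\widehat\sigma$.

Let $\mathsf T=(\widehat\theta-\mu)/\widehat\sigma$, which is Student's statistic for $m$ i.i.d. centered variables. Outside probability $e^{-5\ell}$,
$$
\Big|\frac{\widehat\theta-\theta}{\widehat\sigma}-\mathsf T\Big|\le\varepsilon_n:=\frac{Cs\ell}{\sqrt n}.\tag{13}
$$
The theorem of Bentkus and Götze [23] states that
$$\sup_x|\mathbb P(\mathsf T\le x)-F(x)|\le\frac{C\,\mathbb E|Z_\tau-\mu|^3}{\varsigma^3\sqrt m}.$$
The right side is at most $C\lambda\le C\varepsilon_n$. Together with (13), this proves (b).

(c) We use the following result of Jing, Shao and Wang [24]. For i.i.d. centered $X_\tau$ with bounded standardized third moment, uniformly for $0\le x\le cm^{1/6}$,
$$\mathbb P\Big(\sum X_\tau\ge x\big(\textstyle\sum X_\tau^2\big)^{1/2}\Big)=\{1-F(x)\}\big\{1+O\big((1+x)^3/\sqrt m\big)\big\}.$$
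With $X_\tau=Z_\tau-\mu$, the event $\{\mathsf T\ge x\}$ is this event at level $x\{m/(m+x^2-1)\}^{1/2}$.

Here $x_*=O(\sqrt\ell)$ and $x_*$ is bounded away from zero. The hypotheses give $x_*^3/\sqrt m\to0$ and $x_*\varepsilon_n\to0$. Hence, uniformly over the entries,
$$\mathbb P(|\mathsf T|\ge x_*-\varepsilon_n)\le(1+o(1))\,\gamma/|\mathcal E|.$$
Now use (13) and a union bound. The exceptional events contribute at most $2p^2q\,e^{-5\ell}=o(1)$. ∎

### A.3 Proof of Theorem 3

Let $\mathbb P_0$ be standard white noise, for which $\theta=0$. It suffices to construct, for each of the two terms of $r_n$, a mixture of members of $\mathcal C_s$ with two properties. Its members share one value $\theta_1$ of $\theta$, of the order of that term. It lies within total variation $\frac14$ of $\mathbb P_0$.

Indeed, Le Cam's two-point argument then gives an error of at least $|\theta_1|/2$ with probability at least $\frac38$. An interval with coverage $0.95$ contains both $0$ and $\theta_1$ with $\mathbb P_0$-probability at least $0.9-0.25=0.65$.

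*The term $n^{-1/2}$.* Take $\Sigma_0=\Sigma_1=I$, $\Phi^{(1,0)}=0$ and $\Phi^{(1,1)}=\theta_1e_2e_1^\top$. The Kullback–Leibler divergence from $\mathbb P_0$ is $n\theta_1^2/2$. So $\theta_1=c/\sqrt n$ works.

*The term $s\log p/n$.* Let $S$ be a uniform subset of $\{3,\dots,p\}$ of size $s-1$. Put
$$g=a\mathbf 1_S,\qquad a^2=c_2\log p/n,\qquad\nu=|g|^2\le c_2,$$
where $c_2$ is small and $12c_2<1-2\omega$.

All nodes other than node 2 are white noise with unit variances. Their only correlations are $\operatorname{Cov}(x_{1,t},x_{l,t})=g_l$ for $l\ge3$. Node 2 follows
$$x_{2,t}=\pm\frac{g^\top x_{t-1}-\nu x_{1,t-1}}{1-\nu}+\epsilon_{2,t},\qquad\operatorname{Var}(\epsilon_{2,t})=1-\frac\nu{1-\nu},$$
with independent noise. The sign is $-$ in segment 0 and $+$ in segment 1, and the process starts from the stationary law of segment 0.

The noise covariance is the same in both segments, and the spectral densities and covariances are $I+O(\sqrt\nu)$. So the system lies in $\mathcal C_s$ for small $c_2$. Its target is $\theta_1=-2\nu/(1-\nu)$, which has order $s\log p/n$.

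The data are a function of the vectors
$$X_t=(x_{1,t-1},x_{2,t},x_{3,t-1},\dots,x_{p,t-1}),\qquad1\le t\le2n+1,$$
where segment 1 is extended by one step. These vectors are independent. By direct calculation, their covariance is $I+E_g$, where $E_g=bg^\top+gb^\top$ and $b=e_1\pm e_2$.

For two draws $g,g'$, the $\mathbb P_0$-expectation of the product of the two likelihood ratios of one $X_t$ is
$$\det(I-E_gE_{g'})^{-1/2}=(1-2g^\top g')^{-1}\le\exp(4g^\top g').$$
Hence the chi-square divergence of the mixture from $\mathbb P_0$ satisfies
$$1+\chi^2\le\mathbb E\exp\big(12na^2|S\cap S'|\big)\le\exp\Big(\frac{s^2p^{12c_2}}{p-2}\Big).$$
The last step uses that a hypergeometric moment generating function is at most the corresponding binomial one [25]. The right side tends to one as $p\to\infty$. So the total variation is at most $\frac14$ for $p\ge p_0(\omega)$. ∎

### A.4 Proof of Theorem 4

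(a) Five consecutive blocks contain at most one break point. Call a pair of windows used in Step 5 *clean* if neither window contains a break point. A clean pair lies in one segment or in two adjacent segments, so Theorem 2 applies to it.

Take $x=5\ell$ in Theorem 2(a), and note that $s\ell/n\le\sqrt{\ell/n}$. A union bound over at most $2Tp^2$ estimates shows that, with probability at least $1-1/T$, every estimate from a clean pair is within $\eta$ of its target.

At each block, at least one of the two pairs is clean. If an edge is reported, its target for that pair is nonzero. The edge therefore changes at a break point within the five blocks.

Conversely, suppose block $r$ contains a break point. Since $D_T\ge5b_T$, the index $r$ lies in the scanned range. Both pairs are clean and straddle the break, so every change larger than $2\eta$ is reported.

(b) Consider the two cells adjacent to the one containing $t^*$. They depend only on the offset, which is independent of the data. Since $D_T\ge2n$, they lie in the segments on either side of $t^*$. So Theorem 2 applies to them.

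They coincide with the windows actually used, unless $|\widehat t-t^*|>\varepsilon n$ or a cell boundary splits the integers within $\varepsilon n$ of $t^*$. These events have probabilities at most $\varepsilon$ and $2\varepsilon$. ∎

## References

[1] K. J. Friston. Functional and effective connectivity: a review. *Brain Connectivity* 1, 2011.

[2] A. Safikhani and A. Shojaie. Joint structural break detection and parameter estimation in high-dimensional nonstationary VAR models. *J. Amer. Statist. Assoc.* 117, 2022.

[3] D. Wang, Y. Yu, A. Rinaldo and R. Willett. Localizing changes in high-dimensional vector autoregressive processes. arXiv:1909.06359.

[4] H. Cho, H. Maeng, I. A. Eckley and P. Fearnhead. High-dimensional time series segmentation via factor-adjusted vector autoregressive modelling. arXiv:2204.02724.

[5] P. Bai, A. Safikhani and G. Michailidis. A fast detection method of break points in effective connectivity networks. *IEEE Trans. Med. Imaging*; arXiv:2109.14769.

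[6] L. Zheng and G. Raskutti. Testing for high-dimensional network parameters in auto-regressive models. *Electron. J. Stat.* 13, 2019.

[7] Y. Deshpande, A. Javanmard and M. Mehrabi. Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. arXiv:1911.01040.

[8] Y. Wang, J. Ma and A. Shojaie. Direct estimation and inference of differential Granger causality between two high-dimensional time series. arXiv:2109.07609.

[9] H. Cho, T. Kley and H. Li. Detection and inference of changes in high-dimensional linear regression with non-sparse structures. arXiv:2402.06915.

[10] A. Jalali and S. Sanghavi. Learning the dependence graph of time series with latent factors. arXiv:1106.1887.

[11] S. Na, M. Kolar and O. Koyejo. Estimating differential latent variable graphical models with applications to brain connectivity. arXiv:1909.05892.

[12] P. Geiger, K. Zhang, M. Gong, D. Janzing and B. Schölkopf. Causal inference by identification of vector autoregressive processes with hidden components. arXiv:1411.3972.

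[13] M. Vu, A. Y. Lokhov and M. Vuffray. Symmetric linear dynamical systems are learnable from few observations. arXiv:2512.05337.

[14] Learning Granger causality under latent confounding via intervention-induced heterogeneity. arXiv:2510.19138.

[15] A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15, 2014.

[16] V. Chernozhukov et al. Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21, 2018.

[17] D. Rothenhäusler, P. Bühlmann and N. Meinshausen. Causal Dantzig: fast inference in linear structural equation models with hidden variables under additive interventions. *Ann. Statist.* 47, 2019.

[18] N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games.* Cambridge University Press, 2006.

[19] V. Gupta, C. Jung, G. Noarov, M. Pai and A. Roth. Online multivalid learning: means, moments, and prediction intervals. *ITCS*, 2022.

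[20] T. T. Cai and Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45, 2017.

[21] J. M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* 34, 1973.

[22] P.-L. Loh and M. J. Wainwright. High-dimensional regression with noisy and missing data: provable guarantees with nonconvexity. *Ann. Statist.* 40, 2012.

[23] V. Bentkus and F. Götze. The Berry–Esseen bound for Student's statistic. *Ann. Probab.* 24, 1996.

[24] B.-Y. Jing, Q.-M. Shao and Q. Wang. Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* 31, 2003.

[25] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
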